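\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Morphisms between the Artin--Schreier curves $y^p-y=x^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and let $C_m$ be the curve $y^p-y=x^m$ over $\overline{\F}_p$,
with $m$ prime to $p$. We prove that $C_{p^k+1}$ covers $C_n$ if and only if $n$ divides
$p^k+1$, which settles a conjecture of Barbero Lucas, Lia and McGuire. We also answer their
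question whether a covering $C_m\to C_n$ always forces $n$ to divide $m$. This fails in every
odd characteristic, but it holds whenever $n>p$ divides no integer of the form $p^a+1$.
\end{abstract}

\section*{Introduction}

The usual way to prove that a curve does not cover another one of smaller genus is to compare
their Jacobians up to isogeny. Over a fixed finite field, this comes down to a divisibility
test on $L$-polynomials. Over an algebraic closure $K$ of $\F_p$, the comparison says nothing
about supersingular curves, because all their Jacobians are isogenous to powers of a single
elliptic curve.

\vspace{2truemm}

This article deals with the covering problem over $K$ for the curves $C_m\colon y^p-y=x^m$,
where $p$ is odd and $m$ is prime to $p$. If $n$ divides $m$, then $(x,y)\mapsto(x^{m/n},y)$
maps $C_m$ onto $C_n$. Barbero Lucas, Lia and McGuire \cite{BLM} ask whether the converse holds
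for $m,n>p$, and they conjecture that it does for the supersingular curves given by
$m=p^k+1$ and $n=p^\ell+1$. For $1<\ell<k$, they prove the conjecture for morphisms of degree
prime to $p$ which preserve the point at infinity and are totally ramified there. They also
exclude Galois coverings for certain pairs $(k,\ell)$. The $L$-polynomials do not give the
conjecture even for morphisms defined over $\F_p$, since one divides the other as soon as
$\ell$ divides $k$; see \cite{MY}.

\vspace{2truemm}

In Section \ref{Jacobian} we prove the conjecture with no hypothesis on the morphism, and for
every exponent $n$. In fact, $C_n$ is covered over $K$ by an $\F_{q^2}$-maximal curve only if
$n$ divides $q+1$ (Theorem \ref{main}). The closest earlier result is due to Garcia and
Tafazolian \cite{GT}, who obtain this divisibility when an equation $A(y)=x^n$, with $A$
additive, is itself maximal. A covering over $K$ comes with no such equation, so it must first
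be descended. The technique of descending a morphism through the Jacobian of its source, and then
finding an obstruction in the rational points of the target, is used for modular curves in
\cite[Section 3]{FG}, where it rests on \cite[Section 2]{BGGP}. We prove the version in
characteristic $p$ that we need. Morphisms over $K$ between two curves which are both assumed
to be maximal are studied in \cite{MW}. The required facts on the curves $C_m$ are collected in
Section \ref{curves}.

\vspace{2truemm}

Section \ref{field} is devoted to arbitrary exponents, for which \cite{BLM} reports no earlier
result. The answer to the general question is negative for every odd $p$: the curve $C_{p+1}$
is covered by $C_m$ for all the odd exponents $m=(p^k+1)/(p+1)$, with $k\geq3$ odd
(Theorem \ref{counter}). On the other hand, the answer is affirmative for every $m$ as long as
$n>p$ divides no integer $p^a+1$ (Theorem \ref{generic}), a condition which fails only for a
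set of exponents $n$ of density zero. For those remaining $n$, we do not determine the full
set of exponents $m$.

\section{The Artin--Schreier curve $C_m$}\label{curves}

Curves are smooth, projective and geometrically irreducible. Unless another field is named,
curves and morphisms are taken over $K$. We say that $X$ \emph{covers} $Y$ if there is a
non-constant morphism $X\to Y$. The letters $m$ and $n$ always stand for positive integers
prime to the odd prime $p$.

\vspace{2truemm}

For a polynomial $f$ of degree $m$, let $C_f$ be the curve with affine equation $y^p-y=f(x)$.
It has genus $g=(p-1)(m-1)/2$ and a single point $P_\infty$ at infinity, where $x$ and $y$ have
poles of order $p$ and $m$, respectively. These two integers generate the Weierstrass semigroup
at $P_\infty$, and
\begin{equation}\label{dx}
\dv(dx)=(2g-2)\,P_\infty.
\end{equation}
We refer to \cite[Proposition 6.4.1]{Sti}. Write $f\equiv f_1$ if $f-f_1=w^p-w$ for some
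polynomial $w$. The equations attached to $f$ and $f_1$ then define the same curve. Note that
\begin{equation}\label{reduction}
c\,x^{pe}\equiv c^{1/p}\,x^e \qquad\text{for } c\in K.
\end{equation}
The curves $y^p+cy=x^m$ with $c\neq0$, which are the ones considered in \cite{BLM}, become
$C_m$ after rescaling the variables.

\vspace{2truemm}

If a curve $X$ covers $C_n$, then it does so by a separable morphism. Indeed, the pull-backs of
$x$ and $y$ by an inseparable morphism are $p$-th powers in $K(X)$. Their $p$-th roots satisfy
the equation of $C_n$ and define a morphism of smaller degree.

\begin{lemma}\label{order}
For $c\in\F_p$, let $P_c$ be the point $(0,c)$ on $C_n$. The class of $P_c-P_\infty$ in
$\Jac(C_n)$ has order exactly $n$.
\end{lemma}

\begin{proof}
The function $y-c$ has divisor $n(P_c-P_\infty)$, so the order divides $n$. In particular, it
is prime to $p$. It also belongs to the semigroup generated by $p$ and $n$, hence it is at
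least $n$.
\end{proof}

Let $q$ be a power of $p$. A curve $X$ of genus $g$ over $\F_{q^2}$ is \emph{maximal} if it has
$q^2+1+2gq$ rational points. Equivalently, the Frobenius endomorphism of $\Jac(X)$ over
$\F_{q^2}$ is multiplication by $-q$; see, for instance, \cite{RS}. The Hermitian curve
$y^q+y=x^{q+1}$ is maximal. Over $K$ it is isomorphic to
$$\cH_q\colon\ y^q-y=x^{q+1},$$
which covers $C_{q+1}$ by
\begin{equation}\label{trace}
(x,y)\,\longmapsto\,\big(x,\ y+y^p+\dots+y^{q/p}\big).
\end{equation}
In particular, $\cH_p=C_{p+1}$. By Lang's theorem \cite{Lang} for the unitary group, all forms
$\sum a_{ij}X_i^qX_j$ in three variables with $\det(a_{ij})\neq0$ are linearly equivalent over
$K$. So each of them defines a plane curve isomorphic to $\cH_q$.

\section{The Jacobian of a maximal curve}\label{Jacobian}

In this section we find all the curves $C_n$ covered by $C_{q+1}$. Since Frobenius acts on the
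Jacobian of a maximal curve as an integer, it preserves every subgroup of points. This is enough
to descend any separable covering, together with its target.

\begin{prop}\label{descent}
Let $X$ be a maximal curve over $\F_{q^2}$, and let $\phi\colon X\to Y$ be a separable
non-constant morphism over $K$ onto a curve of genus at least $2$. Then $Y$ has a model over
$\F_{q^2}$ for which $\phi$ is defined over $\F_{q^2}$. The Frobenius map $\Phi$ of this model
satisfies
\begin{equation}\label{frobenius}
\Phi(P)-\Phi(P')\,\sim\,-q\,(P-P')\qquad\text{for all } P,P'\in Y(K),
\end{equation}
and it commutes with every automorphism of $Y$ over $K$.
\end{prop}

\begin{proof}
The cotangent map of the homomorphism $\phi_*\colon\Jac(X)\to\Jac(Y)$ is the pull-back of
regular differentials by $\phi$, which is injective because $\phi$ is separable. So $\phi_*$ is
smooth and surjective, and its kernel $G$ is a reduced subgroup scheme. The Frobenius
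automorphism of $K$ over $\F_{q^2}$ acts on $\Jac(X)(K)$ as $-q$, hence it sends $G(K)$ into
itself. Some power of it fixes $G$, so this inclusion is an equality. Being reduced, $G$ is then
defined over $\F_{q^2}$, and $A=\Jac(X)/G$ is a model of $\Jac(Y)$ over $\F_{q^2}$.

Take a point $O\in X(\F_{q^2})$. The morphism $X\to A$ sending $P$ to the class of $P-O$ is
defined over $\F_{q^2}$, and so is its image. Over $K$, this morphism is $\phi$ followed by the
Abel--Jacobi embedding of $Y$ with base point $\phi(O)$. Its image is thus the required model.
The relation (\ref{frobenius}) is the push-forward by $\phi$ of the same relation on $X$.

Now let $\alpha$ be an automorphism of $Y$. It follows from (\ref{frobenius}) that
$$\alpha\Phi(P)+\Phi\alpha(P')\,\sim\,\Phi\alpha(P)+\alpha\Phi(P')$$
for all $P,P'$. Assume that $\alpha\Phi(P')\neq\Phi\alpha(P')$ for some point $P'$. For every
$P\neq P'$, the point $\alpha\Phi(P')$ does not occur on the left-hand side, so these two
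divisors of degree $2$ are distinct and span a pencil. But a curve of genus at least $2$ has at
most one pencil of degree $2$, and only one of its divisors contains $\Phi\alpha(P')$. This is a
contradiction, since $\alpha\Phi(P)$ takes infinitely many values.
\end{proof}

The model just obtained for $Y=C_n$ may be a non-trivial twist of the equation $y^p-y=x^n$. The
last assertion of the proposition allows us to find rational points on it without identifying
the twist.

\begin{thm}\label{main}
Let $q$ be a power of $p$. The following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $n$ divides $q+1$;
\item[\rm(b)] $C_{q+1}$ covers $C_n$;
\item[\rm(c)] some maximal curve over $\F_{q^2}$ covers $C_n$ over $K$.
\end{itemize}
\end{thm}

\begin{proof}
It is clear that (a) implies (b), and (b) implies (c) by (\ref{trace}). Assume (c). Since $q+1$
is even, we may suppose $n>2$, so that $C_n$ has genus at least $2$. We may also take the
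covering to be separable. Let $\Phi$ be the Frobenius map given by Proposition \ref{descent}.
It is a bijection of $C_n(K)$ which commutes with the automorphisms
$$\sigma(x,y)=(x,\,y+1)\qquad\text{and}\qquad\alpha(x,y)=(\zeta x,\,-y),$$
where $\zeta^n=-1$. So it permutes the fixed points of each of them. The only fixed point of
$\sigma$ is $P_\infty$, and those of $\alpha$ are $P_\infty$ and $P_0$. Hence $\Phi$ fixes both
points, and (\ref{frobenius}) gives $(q+1)(P_0-P_\infty)\sim0$. Now (a) follows from
Lemma \ref{order}.
\end{proof}

The case $n=p^\ell+1$ is the conjecture in \cite{BLM}.

\begin{cor}\label{conjecture}
For positive integers $k$ and $\ell$, the curve $C_{p^k+1}$ covers $C_{p^\ell+1}$ if and only if
$p^\ell+1$ divides $p^k+1$, that is, if and only if $k/\ell$ is an odd integer. The same
condition is necessary and sufficient for $\cH_{p^k}$ to cover $\cH_{p^\ell}$ over $K$.
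\end{cor}

\begin{proof}
Only the last assertion needs an argument. The condition is necessary by (\ref{trace}) and
Theorem \ref{main}. It is sufficient because $\cH_q$ is isomorphic to the Fermat curve of degree
$q+1$.
\end{proof}

\section{The function field of $C_m$}\label{field}

We now let $m$ be arbitrary. The curve $C_m$ need not be supersingular any more, and we work
directly with its functions. To tell the two curves apart, we write $t$ instead of $x$ on the
covering curve.

\vspace{2truemm}

We begin with the counterexamples. For odd $i\geq1$, put
$$e_i=\frac{p^i+1}{p+1}=1-p+\dots+p^{i-1}.$$
This is an odd integer prime to $p$. For odd $k$, say that a polynomial has \emph{type $k$} if it
is a linear combination of $t^{e_1},t^{e_3},\dots,t^{e_k}$ of degree $e_k$. The next lemma adapts
to these polynomials the quotients by translations used for the curves $y^p-y=xR(x)$, with $R$
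additive, in \cite{GV} and \cite{Bouw}.

\begin{lemma}\label{step}
If $f$ has type $k\geq5$, then $C_f$ covers $C_{f_1}$ for some $f_1$ of type $k-2$.
\end{lemma}

\begin{proof}
It suffices to find $f_1$ of type $k-2$ and $\gamma\in K^*$ such that $f\equiv f_1\circ h$,
where $h=t\,(t^{p-1}-\gamma)^{p+1}$. If $t=s^{p+1}$, then
$h^{e_i}=(s^{p^2}-\gamma s)^{p^i+1}$, so
$$h^{e_i}\,=\,t^{p^2e_i}-\gamma\,t^{e_{i+2}}-\gamma^{p^i}\,t^{(p^i+p^2)/(p+1)}
+\gamma^{p^i+1}\,t^{e_i}.$$
The third exponent is $p^2e_{i-2}$ for $i\geq3$, and it is $p$ for $i=1$. Write
$f=\sum a_it^{e_i}$ and $f_1=\sum b_it^{e_i}$, with $b_k=b_{k+2}=0$, and put
$$S_i\,=\,b_i^{1/p^2}+\gamma^{p^i+1}\,b_i-\gamma^{p^i}\,b_{i+2}^{1/p^2}-a_i.$$
By (\ref{reduction}), the relation $f\equiv f_1\circ h$ follows from the equations
\begin{equation}\label{system}
\gamma\,b_{i-2}=S_i\quad(i=k,k-2,\dots,3),\qquad\qquad \gamma\,b_1^{1/p}=S_1.
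\end{equation}

Regard $\gamma$ as an indeterminate. All equations but the last one define, in turn,
$b_{k-2}=-a_k/\gamma,\ b_{k-4},\dots,b_1$ as finite sums of powers of $\gamma$ with exponents in
$\Z[1/p]$. Call \emph{order} and \emph{degree} the least and the greatest exponent in such a sum.
Descending induction on $i=k-2,\dots,1$ shows the following:
\begin{itemize}
\item the order of $b_i$ lies in the interval $(-2,-1]$, and $b_i^{1/p^2}$ is the only summand of
$S_i$ with negative order;
\item the summand $\gamma^{p^i+1}b_i$ has positive degree, greater than that of the other
summands of $S_i$, so that $\deg b_{i-2}=\deg b_i+p^i>0$ for $i\geq3$.
\end{itemize}
Moreover, $\gamma\,b_1^{1/p}$ has positive order, and its degree is smaller than that of
$\gamma^{p+1}b_1$. So $S_1-\gamma\,b_1^{1/p}$ has negative order and positive degree. It is a
Laurent polynomial in some root $\gamma^{1/p^r}$ with at least two terms, hence it vanishes at
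some $\gamma\in K^*$. This value solves (\ref{system}) with $b_{k-2}\neq0$.
\end{proof}

\begin{thm}\label{counter}
Let $k\geq3$ be odd and let $m=(p^k+1)/(p+1)$. Then $C_m$ covers $C_{p+1}$, although $p+1$ does
not divide $m$.
\end{thm}

\begin{proof}
The integer $m$ is odd and $p+1$ is even. By Lemma \ref{step}, it is enough to show that $C_f$
covers $C_{p+1}$ for every $f$ of type $3$. After rescaling $t$ and using (\ref{reduction}), an
equation for $C_f$ is
$$y^p-y\,=\,t^{p^2-p+1}+\kappa\,t^{p^2}$$
with $\kappa\in K$. Divide it by $t^{p^2}$. The functions $U=y/t^p$ and $V=1/t^{p-1}$ satisfy
$$U^p-V^p\,U\,=\,V+\kappa.$$
They define a non-constant morphism from $C_f$ to the plane curve
$$X_1^pX_3-X_2^pX_1-X_3^pX_2-\kappa\,X_3^{p+1}\,=\,0.$$
The matrix of this form has determinant $1$, so the curve is isomorphic to $\cH_p=C_{p+1}$.
\end{proof}

\begin{rem}{\rm
For $\kappa=0$, the plane curve above is, up to signs, the model of the Hermitian curve used in
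\cite{CKT}. The smallest case of the theorem is a covering of $y^3-y=x^4$ by $y^3-y=t^7$ in
characteristic $3$.
}\end{rem}

The covering $C_f\to C_{p+1}$ in the last proof is not compatible with the two Artin--Schreier
projections. This cannot happen for a larger exponent $n$.

\begin{prop}\label{equivariant}
Let $n\geq p+2$ and let $\phi\colon C_m\to C_n$ be separable and non-constant. Then
$h=\phi^*x$ lies in $K(t)$, and there are $\lambda\in\F_p^*$ and $v\in K(t)$ such that
\begin{equation}\label{identity}
h^n\,=\,v^p-v+\lambda\,t^m.
\end{equation}
\end{prop}

\begin{proof}
Since $(p-1)(n-1)-2\geq p(p-1)$, it follows from (\ref{dx}) that the differentials $x^jdx$ are
regular on $C_n$ for $0\leq j\leq p-1$. The traces to the $t$-line of their pull-backs are
regular differentials on $\PP^1$, so they vanish:
$$\operatorname{Tr}_{K(C_m)/K(t)}\big(h^j\,dh/dt\big)=0\qquad(0\leq j\leq p-1).$$
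If $h$ were not in $K(t)$, these powers of $h$ would be a basis of the separable extension
$K(C_m)/K(t)$, which has prime degree $p$. Then $dh=0$, against the separability of $\phi$.

The function $z=\phi^*y$ is not in $K(t)$, because $C_n$ has positive genus. Since $z^p-z=h^n$
is in $K(t)$, the automorphism $y\mapsto y+1$ of $C_m$ sends $z$ to $z+\lambda$ for some
$\lambda\in\F_p^*$. Then $v=z-\lambda y$ lies in $K(t)$ and satisfies (\ref{identity}).
\end{proof}

We study (\ref{identity}) by counting the zeros of a Hasse derivative, in the manner of
\cite{SV}. Let $D^{(j)}$ be the $j$-th Hasse derivative on $K(t)$ with respect to the separating
variable $\tau=\lambda t^m$. At a point $a\in K^*$, the function $\delta=\tau-\tau(a)$ is a local
parameter and $D^{(j)}\delta^e=\binom{e}{j}\delta^{e-j}$, so $D^{(j)}$ lowers the order at $a$ by
at most $j$. On the other hand, $\tau^jD^{(j)}t^e=\binom{e/m}{j}t^e$, so the operator
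$\tau^jD^{(j)}$ does not lower the order at $0$ or at $\infty$. We also use the rule
\begin{equation}\label{composition}
D^{(i)}D^{(j)}=\binom{i+j}{i}D^{(i+j)},
\end{equation}
where the coefficient is non-zero in $K$ if $i$ and $j$ add without carries in base $p$. Finally,
$D^{(j)}(v^p)$ equals $(D^{(j/p)}v)^p$ if $p$ divides $j$, and it vanishes otherwise.

\begin{thm}\label{generic}
Assume that $n>p$ and that $n$ does not divide $p^a+1$ for any $a\geq1$. Then $C_m$ covers $C_n$
if and only if $n$ divides $m$.
\end{thm}

\begin{proof}
The hypothesis gives $n\geq p+2\geq5$. Suppose that $n$ does not divide $m$ and that
$\phi\colon C_m\to C_n$ is separable and non-constant. With the notation in
Proposition \ref{equivariant}, put
$$H\,=\,h^n\,=\,v^p-v+\tau.$$
Degrees and orders of rational functions are taken on the $t$-line.

\vspace{2truemm}

We first locate the zeros and poles of $H$. Its finite poles are those of $v$, with $p$ times the
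order. At infinity, $\tau$ has a pole of order prime to $p$, so $H$ has a pole whose order is
either $m$ or $p$ times that of $v$. This order is a multiple of $n$, which excludes the first
case. Hence
\begin{equation}\label{degree}
\deg H\,=\,p\,\deg v,
\end{equation}
and $\phi(P_\infty)=P_\infty$. If $h$ vanished at $0$, then $\phi(P_0)$ would be one of the points
$P_c$. The push-forward of the relation $m(P_0-P_\infty)\sim0$ would then contradict
Lemma \ref{order}. So all the zeros of $H$ lie in $K^*$.

Let $r$ be the number of distinct zeros of $H$, and $s$ the number of its distinct poles in
$K^*$. The differential
$$\frac{dH}{H}\,=\,n\,\frac{dh}{h}\,=\,\frac{d\tau-dv}{H}$$
is non-zero and has only simple poles. If $v$ has a finite pole of order $e$, then $n$ divides
$pe$, so $e\geq5$ and $dH/H$ vanishes there to order at least $pe-e-1\geq9$. Thus the only
possible poles of $dH/H$ are the zeros of $H$ and $\infty$. Since its divisor has degree $-2$, we
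get $9s-(r+1)\leq-2$, that is,
\begin{equation}\label{few}
9s\,<\,r.
\end{equation}

\vspace{2truemm}

Next we choose the derivative. Let $\cN$ be the set of positive integers other than
$1,p,p^2,\dots$ The multiplicity $\mu$ of a zero of $H$ is divisible by $n$, so $\mu\in\cN$.
Also, $D^{(\mu)}H$ does not vanish at that zero. Hence there is a least $\nu\in\cN$ with
$D^{(\nu)}H\neq0$, and $\nu\leq\mu$ for every zero. If the digits of $\nu$ in base $p$ had sum at
least $3$, we could write $\nu=i+j$ without carries, with $i>0$ and $j\in\cN$, and
(\ref{composition}) would give $D^{(\nu)}H=0$. Therefore
$$\nu\,=\,q'+q,$$
where $q'\leq q$ are powers of $p$, possibly equal to $1$. By hypothesis, and because $n>2$, the
integer $n$ does not divide $\nu=q'(1+q/q')$. So $\mu>\nu$ for every zero of $H$.

For $j\in\cN$ one has $D^{(j)}H=D^{(j)}(v^p)-D^{(j)}v$, and $j/p\in\cN$ whenever $p$ divides $j$.
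By induction, $D^{(j)}v=0$ for all $j<\nu$ in $\cN$. We thus have a non-zero rational function
$$W\,:=\,\tau^\nu D^{(\nu)}H\,=\,-\tau^\nu D^{(\nu)}v.$$
The second expression bounds its poles:
\begin{equation}\label{upper}
\deg W\,\leq\,\deg v+\nu s\,\leq\,\deg v+2qs.
\end{equation}

\vspace{2truemm}

The first expression provides zeros of $W$. For $p^l<q$, the integer $p^l+q'$ lies in $\cN$ and
is smaller than $\nu$, so $D^{(p^l)}D^{(q')}H=0$. As $p$ is odd, $D^{(\nu)}$ is a non-zero
multiple of $D^{(q)}D^{(q')}$. Hence $D^{(\nu)}H$ is killed by $D^{(p^l)}$ for all $p^l<q$, and
its order at every point of $K^*$ is a multiple of $q$. At a zero of $H$ of multiplicity $\mu$,
the order $\omega$ of $W$ is then a multiple of $q$ with $\omega\geq\mu-\nu>0$. We claim that
\begin{equation}\label{local}
\omega\,\geq\,\frac{\mu}{p}+\frac{2q}{9}\,.
\end{equation}
If $\mu>3q$, then $\omega\geq\mu-2q>q$, so that $\omega\geq2q$ as well. Hence
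$\omega\geq\mu/2\geq\mu/3+q/2$. If $\mu\leq3q$, we use $\omega\geq q$, and it suffices to check
that $\mu/p\leq7q/9$. This is clear for $p\geq5$. For $p=3$, note that $\mu\neq3q$ because
$\mu\in\cN$. If $\mu>7q/3$, then $j=\mu-2q$ lies strictly between $q/3$ and $q$, so $j\in\cN$ and
$j<\nu$. This gives $D^{(\mu)}H=D^{(2q)}D^{(j)}H=0$, which is false. The claim follows.

\vspace{2truemm}

Adding (\ref{local}) over the zeros of $H$ and using (\ref{degree}), we obtain
$$\deg W\,\geq\,\deg v+\frac{2qr}{9}\,.$$
Together with (\ref{upper}), this gives $r\leq9s$, which contradicts (\ref{few}).
\end{proof}

\begin{rem}{\rm
The proof of (\ref{degree}) only uses that $n\geq p+2$ and that $n$ does not divide $m$. Since
$\deg H=n\deg\phi$, it shows for every $n\geq p+2$ that a morphism $C_m\to C_n$ of degree prime to
$p$ exists only if $n$ divides $m$. This extends the divisibility in \cite[Theorem 1.1(b)]{BLM}
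to these exponents, with no assumption on the ramification. We do not know whether $p+1$ is the
only exponent $n>p$ for which a covering can exist without $n$ dividing $m$.
}\end{rem}

\begin{cor}
Fix an odd prime $p$. For all $n$ outside a set of density zero, the curves $C_m$ which cover
$C_n$ are exactly those with $m$ a multiple of $n$.
\end{cor}

\begin{proof}
Modulo a prime $\ell\equiv-1\pmod{4p}$, the integer $p$ is a square and $-1$ is not. So $\ell$
divides no $p^a+1$, and Theorem \ref{generic} applies to every exponent $n$ divisible by $\ell$.
The sum of the reciprocals of these primes diverges, hence the integers divisible by none of them
have density zero.
\end{proof}

\end{document}
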